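\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newcommand{\p}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\AAA}{A_\infty^\infty}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Frobenius manifolds for Coxeter groups of infinite rank]
{Frobenius Manifolds and Primitive Forms for Locally Finite Coxeter Groups of Infinite Rank}
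\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Saito--Dubrovin theorem on orbit spaces from finite Coxeter
groups to all irreducible locally finite ones. The orbit spaces are Hilbert
spaces. They carry semisimple Frobenius structures with global flat coordinates
and an entire potential, the unity and the Euler field being transversal.
This yields primitive forms for K.\,Saito's transcendental functions of types
$A_{\frac12\infty}$ and $D_{\frac12\infty}$. We also construct tau-symmetric
dispersive hierarchies over these manifolds. In type $A$ their correlators are,
in every genus, the large rank limits of those of the Gelfand--Dickey and
bigraded Toda hierarchies.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The orbit space of a finite Coxeter group is a Frobenius manifold, by the work
of K.\,Saito \cite{Sa2} and Dubrovin \cite{Du}. In the simply laced case this
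manifold has two further descriptions. It is the base of the unfolding of a
simple singularity, equipped with a primitive form \cite{Sa1}, and it underlies
a Drinfeld--Sokolov hierarchy \cite{DS,DZ}. The picture is similar for the
extended affine Weyl groups of type $A$ \cite{DZ2}, with Laurent polynomials
and bigraded Toda hierarchies \cite{Ca}.

Carlet, Dubrovin and Mertens \cite{CDM} found a Frobenius manifold of infinite
dimension behind the dispersionless 2D Toda hierarchy. More examples followed
\cite{Ra,WX,WZ,MWZ}, as well as an algebraic scheme \cite{Sz} and, recently, a
link with relative Gromov--Witten theory \cite{Ro}. Reflection groups enter
these constructions only through finite-dimensional degenerations. Thus Wu and
Zuo \cite{WZ} recover the orbit spaces of \cite{DZ2} on the boundary of their
manifolds, and they suggest using this connection to find new examples.
This raises the question whether a reflection group of infinite rank has a
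Frobenius manifold of its own.

Saito \cite{Sa3} came to the same question from singularity theory. He
introduced the entire functions
\begin{equation}\label{saito}
f_{A_{\frac12\infty}}=\sin^2\!\sqrt{x_1}-x_2^2,\qquad
f_{D_{\frac12\infty}}=\sin^2\!\sqrt{x_1}-x_1x_2^2,
\end{equation}
and showed that their vanishing cycles form infinite Dynkin diagrams whose
Coxeter elements have continuous spectrum. He posed the problem of developing
primitive forms for them, in the hope that their periods would be related to
the KP and KdV hierarchies, and noted that no framework for their unfoldings
was available. As far as we know, the problem has remained open.

We construct the orbit space, the primitive form and the integrable hierarchy
for every infinite irreducible Coxeter group that is locally finite. By the
classification of finite Coxeter graphs there are four such groups: $\AAA$
(the two-sided chain), $A_\infty$, $B_\infty$ and $D_\infty$. Saito's types
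are $A_\infty$ and $D_\infty$.

One axiom has to be adapted. A Banach algebra with an infinite basis of
orthogonal idempotents $\pi_n$ has no unity: the norms $\|\pi_n\|$ are bounded
below, so $\sum\pi_n$ diverges. We therefore let the unity and the Euler field
be transversal to the leaves of a foliation.

\begin{de}\label{def}
A \emph{Hilbert Frobenius manifold} of charge $d$ is a complex Hilbert manifold
$\cM$ with a flat connection $\nabla$, a parallel subbundle $H\subset T\cM$ of
finite codimension, a constant symmetric bilinear form $\eta$ identifying $H$
with its dual, a constant vector field $e$, an affine vector field $E$
preserving $H$, and a function $F$. The operators $Z\cdot$ on $H$ defined by
\[
\eta(Z\cdot X,Y)=\nabla^3F(Z,X,Y),\qquad Z\in T\cM,\quad X,Y\in H,
\]
are required to satisfy:
\begin{itemize}
\item[(F1)] $e\cdot X=X$;
\item[(F2)] $Z\cdot(Z'\cdot X)=Z'\cdot(Z\cdot X)$ (the WDVV equations);
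\item[(F3)] $Lie_E\,\eta=(2-d)\eta$, and $EF-(3-d)F$ is quadratic.
\end{itemize}
The \emph{intersection form} is the contravariant form $(E\cdot)\,\eta^{-1}$
on the leaves of $H$. The \emph{grading operator} is
$\mu=\frac{2-d}{2}-\nabla E|_H$.
\end{de}

For $H=T\cM$ this is Dubrovin's definition. In general every leaf has a flat
metric and a commutative, associative, invariant product.

We now describe the manifolds. Put
\[
y=z^2/2\ \text{ in type }A_\infty,\qquad y=z\ \text{ otherwise},\qquad
\kappa=dy/dz .
\]
Put $m=2$ in type $\AAA$ and $m=1$ otherwise. Let $\cM$ be the space of
parameters $(c,q,v,\sg)$ of the functions
\begin{equation}\label{lam}
\lm(z)=2e^q\cosh z+c+\frac1{\kappa(z)}\int_{-1}^1v(s)e^{sz}\,ds+\frac{\sg^2}{z^2}.
\end{equation}
Here $c,q\in\C$, and $v\in L^2(-1,1)$ is arbitrary in type $\AAA$, odd in type
$A_\infty$, and even in types $B_\infty$ and $D_\infty$. The parameter
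$\sg\in\C$ occurs only in type $D_\infty$; in the other types all terms
containing it are omitted. The leaves are the level sets $\cM_{c,q}$ of $(c,q)$.

Let $n$ run over $\mathbb Z$ in type $\AAA$, over $n\ge1$ in types
$A_\infty,B_\infty$, and over $n\ge0$ in type $D_\infty$. Set
$z_n^0=\pi i(n-\frac12)$, except that $z_0^0=0$ in type $D_\infty$. Set
$y^0_n=y(z_n^0)$ and
\[
V=\{\mathbf y=(y_n)\mid (y_n-y_n^0)\in\ell^2\}.
\]
The Coxeter group $W$ acts on this affine Hilbert space by finitary
permutations, together with finitely many sign changes in type $B_\infty$ and
an even number of them in type $D_\infty$. The base point is a natural one: its
products with the unit simple roots are proportional to the positive null
vector of the Gram matrix.

\begin{Mthm}
In each of the four types, $\cM$ is a Hilbert Frobenius manifold of charge $1$
with the following properties.
\begin{itemize}
\item[(i)] There are global flat coordinates $(c,q,t,\sg)$, with $t$ ranging
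over the whole of $L^2((0,1),\C^m)$, in which the potential is entire and
\begin{gather}
\eta=\int_0^1dt(s)\cdot dt(1-s)\,ds+d\sg^2,\label{eta}\\
e=\p_c,\qquad E=\p_q+c\,\p_c+\int_0^1s\,t(s)\cdot\frac{\delta}{\delta t(s)}\,ds
+\frac\sg2\,\p_\sg.\label{euler}
\end{gather}
\item[(ii)] On a dense open set, $H$ is a weighted $\ell^2$ space with the
componentwise product, and the critical values are canonical coordinates on
the leaves.
\item[(iii)] The leaf $\cM_{0,0}$ is the holomorphic quotient $V/W$, the $y_n$
being the zeros of $\lm$. Its intersection form is the inverse of $-\sum dy_n^2$.
\item[(iv)] The form $dy$ is a primitive form for \eqref{lam}. In types
$A_\infty$ and $D_\infty$, $\cM$ is the base of an unfolding of \eqref{saito}
with primitive form $dx_1\wedge dx_2$. At $\lm=2\cosh z$ the operator
$2+2\sin\pi\mu$, written in a basis of rescaled idempotents, is the Gram matrix
$(-2\cos(\pi/m_{ij}))$ of $W$.
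\end{itemize}
\end{Mthm}

Section~2 contains the proof, and Proposition~\ref{prim} spells out what
``primitive form'' means here. In Section~3 we write the principal flows in Lax
form and deform them to all orders in the dispersion parameter. For $A_\infty$
the result is a Gelfand--Dickey hierarchy for a differential operator of
infinite order. We prove that its correlators are limits, as $r\to\infty$, of
Witten's $r$-spin correlators in all genera. This gives a relation with the KdV
hierarchies of the kind that Saito hoped for.

The residue formulas, and the use of the inverse function of $\lm$ to find flat
coordinates, are modelled on \cite{Du,DZ2,WZ}. Splitting an algebra into two
subalgebras is the $r$-matrix method, applied to Frobenius manifolds in
\cite{Sz}. The facts about zeros and interpolation that we need are variants of
results in \cite{Le,HM}; we include their proofs.

\section{Construction of the Frobenius manifolds}

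A prime means $\p_z$, so $\lm_y=\lm'/\kappa$. We identify a tangent vector $Z$
with the function $\p_Z\lm$. In type $D_\infty$ this is faithful when $\sg\ne0$,
which we assume unless stated otherwise; identities extend to $\sg=0$ by
continuity. We often use that a locally bounded map into a Hilbert space is
holomorphic if its compositions with a separating family of functionals are.

\subsection{Spaces of functions}

Let $\cH$ be the space of germs, as $R\to\infty$, of functions in the Hardy
space $H^2(\re z>R)$. The estimate
\begin{equation}\label{subh}
|h(z)|^2+|h'(z)|^2\le C\iint_{|\zeta-z|<1}|h(\zeta)|^2
\end{equation}
shows that these germs vanish at infinity, and that $\cH$ is stable under
$\p_z$ and under holomorphic substitutions $z\mapsto z+O(1)$. It is also stable
under multiplication by bounded germs. By the Paley--Wiener theorem its elements
are the integrals $h=\int_0^\infty\check h(s)e^{-sz}ds$ with
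$e^{-Rs}\check h\in L^2$ for some $R$. Hence $\cH/e^{-z}\cH=L^2(0,1)$, and
\begin{equation}\label{conv}
\frac1{2\pi i}\int_{\re z=R}h_1h_2\,e^{az}dz=
\int_0^a\check h_1(s)\check h_2(a-s)\,ds,\qquad a\ge0 .
\end{equation}

Let $\cG_-$ consist of the germs $G$ on $|\re z|>R$ with $G(z),G(-z)\in\cH$, and
put $\cG=\bigcup_k(\cosh z)^k\cG_-$. Let $\cG_+\subset\cG$ consist of the entire
functions $\int g(s)e^{sz}ds$ with $g\in L^2$ of compact support. Those with
support in $[-1,1]$ form the Paley--Wiener space
$PW=\cG_+\cap\cosh z\,\cG_-$. They are $o(e^{|\re z|})$ as $z\to\infty$.

The symbol $\oint$ denotes $\frac1{2\pi i}$ times the integral up the line
$\re z=R$ and down the line $\re z=-R$, for large $R$. We call a function
\emph{tame} if it is bounded near infinity in every vertical strip and is entire,
except for a possible pole at $0$ in type $D_\infty$.

\begin{lem}\label{spaces}
\begin{itemize}
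\item[(a)] $\cG=\cG_+\oplus\cG_-$ is a sum of subalgebras, and
\begin{equation}\label{cauchy}
G_+(z)=\oint\frac{G(\zeta)\,d\zeta}{\zeta-z},\qquad|\re z|<R.
\end{equation}
\item[(b)] If $G\in\cG$ is tame, then $G_-$ is its principal part at $0$.
\item[(c)] Let $(\zeta_n)$ be a uniformly separated sequence in a vertical
strip. Then $\sum_n\sup_{|z-\zeta_n|\le1}|g|^2\le C\|g\|^2$ for $g\in PW$.
For $a\in\ell^2$, the sum $\sum a_n/(z-\zeta_n)$ is bounded away from its poles
and lies in $\cG_-$, with norm at most $C\|a\|$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $G=\int g_1e^{sz}ds$ on the right half-plane and $G=\int g_2e^{sz}ds$
on the left one. Then $G_+=\int_{s>0}g_1e^{sz}ds+\int_{s<0}g_2e^{sz}ds$ is the
only possible choice. Cauchy's theorem, applied to $G_+$ and $G_-$ separately,
gives \eqref{cauchy}.

(b) Apply Liouville's theorem to $G_-$ minus the principal part.

(c) The first inequality follows from \eqref{subh}, and it holds equally for
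Hardy functions. The $1/(z-\zeta_n)$ are reproducing kernels of the Hardy space,
so the bound on the norm follows by duality. The pointwise bound is the
Cauchy--Schwarz inequality.
\end{proof}

The ratio $\lm'/\cosh z$ and its inverse are bounded on $|\re z|>R$.

\begin{lem}\label{tangent}
\begin{itemize}
\item[(a)] Let $X$ be a function, even unless the type is $\AAA$. Then $X\in H$
if and only if $\kappa X$ is tame, with at most a double pole, and
$X/\lm_y\in\cG_-$.
\item[(b)] If $X\in H$ and $X=\lm_yB$ with $B$ tame, then $X=B=0$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{spaces}(b), the conditions in (a) say that $\kappa X$ minus its
principal part lies in $PW$. In (b) we have $B\in\cG_-$. Moreover $B$ has no
pole, since in type $D_\infty$ the pole of $\lm'$ is triple. So $B=B_-=0$.
\end{proof}

For a one-form $\omega$ set
\[
\Res\omega=\frac m2\Big(\oint\omega-\res_{z=0}\omega\Big),
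\]
where the second term is present only in type $D_\infty$. If $\omega/dz$ is tame,
integrable on the two lines, and vanishes at infinity between them, then
$\Res\omega=0$.

\subsection{Flat metric}

Define
\[
\eta(X,Y)=\Res\frac{XY}{\lm_y}\,dy,\qquad X,Y\in H.
\]
Fix $q$, and consider all germs $\lm=\exp(z+q+o(1))$, where $o(1)$ is uniform
as $\re z\to+\infty$. By Cauchy's estimate, $w=\log\lm$ has an inverse
$z(w)=w-q+o(1)$ on a half-plane, and every germ of the latter form arises in
this way. Put $y_\lm(w)=y(z(w))$. For two germs $\lm_1,\lm_2$ with inverses
$z_1,z_2$ we have
\begin{equation}\label{compare}
y_{\lm_2}(w)-y_{\lm_1}(w)=(1+o(1))\,e^{-w}\,
\big[\kappa\,(\lm_1-\lm_2)\big](z_1(w)).
\end{equation}
Indeed, $(\lm_1-\lm_2)(z_1)=\lm_2(z_2)-\lm_2(z_1)$. This difference and
$y(z_2)-y(z_1)$ equal $z_2-z_1$ times $e^w(1+o(1))$ and $\kappa(z_1)(1+o(1))$,
respectively.

Let $\lm_0=2e^q\cosh z+c$. By \eqref{compare}, the map $\lm\mapsto y_\lm$
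induces a bijection
\begin{equation}\label{bij}
(\lm_0+\kappa^{-1}e^z\cH)\big/\kappa^{-1}\cH\ \longrightarrow\
(y_{\lm_0}+\cH)\big/e^{-w}\cH .
\end{equation}
For $\lm$ as in \eqref{lam} we may thus write
\begin{equation}\label{tdef}
y_\lm(w)=y_{\lm_0}(w)-\int_0^\infty t(s)e^{-sw}ds .
\end{equation}
In type $\AAA$ we do the same for $\lm(-z)$, which gives a second component
of $t$. Only the restriction of $t$ to $(0,1)$ is used as a coordinate.

\begin{prop}\label{flat}
The map $(c,q,v,\sg)\mapsto(c,q,t|_{(0,1)},\sg)$ is a biholomorphism of Hilbert
spaces. In the new coordinates $\eta$ is given by \eqref{eta}.
\end{prop}

\begin{proof}
The class of $\lm$ on the left of \eqref{bij} is $v|_{(0,1)}\in L^2(0,1)$, and
its image is $t|_{(0,1)}$. The other half of $v$ is fixed by parity, or
corresponds to the second component of $t$. So the map is bijective.

For parameters in a bounded set all the estimates above hold with a common $R$,
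so the Hardy norm of $y_\lm-y_{\lm_0}$ is bounded. Its values are holomorphic
in the parameters by the implicit function theorem. Hence the map is
holomorphic. The same argument, applied to the germ
$y_{\lm_0}-\int_0^1te^{-sw}ds$, shows that the inverse is holomorphic.

Differentiation of $\lm(z(w))=e^w$ gives, for $X\in H$,
\begin{equation}\label{thermo}
\frac X{\lm_y}\Big|_{z=z(w)}=-\p_Xy_\lm(w)=\int_0^\infty\p_Xt(s)\,e^{-sw}ds .
\end{equation}
Since $\frac{XY}{\lm_y}dy=\frac X{\lm_y}\frac Y{\lm_y}e^wdw$, formula
\eqref{conv} shows that the right line contributes
$\int_0^1\p_Xt(s)\,\p_Yt(1-s)\,ds$ to $\oint$. The left line contributes the
same expression for $\lm(-z)$. In type $D_\infty$ the residue at $0$ is
$-2\,\p_X\sg\,\p_Y\sg$. This proves \eqref{eta}.
\end{proof}

From now on $\nabla$ is the connection for which these coordinates are flat.

\subsection{Frobenius algebra structure}

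For $Z\in T\cM$ and $X\in H$ we have $ZX/\lm_y\in\cosh z\,\cG_-$. Put
\begin{equation}\label{prod}
K(Z,X)=\Big(\frac{ZX}{\lm_y}\Big)_+-\frac{2\,\p_Z\sg\,\p_X\sg}{z},\qquad
Z\cdot X=ZX-\lm_yK(Z,X).
\end{equation}
The first term $K_0$ of $K$ lies in $PW$. It is even in type $A_\infty$ and odd
in types $B_\infty,D_\infty$. Clearly $\kappa\,(Z\cdot X)$ is tame and
$(Z\cdot X)/\lm_y\in\cG_-$.

In type $D_\infty$ the poles of order four cancel. If $Z_0,X_0$ are the regular
parts of $Z,X$, the principal part of $Z\cdot X$ is
\[
\frac{2\sg}{z^2}\big(X_0(0)\,\p_Z\sg+Z_0(0)\,\p_X\sg+\sg K_0'(0)\big),
\]
so the bracket is its $\sg$-component. Thus $Z\cdot X\in H$ by
Lemma~\ref{tangent}, and the product is a bounded bilinear map that is
holomorphic on all of $\cM$, including $\sg=0$.

Since $\Res KY\,dy=0$ for $Y\in H$, we have
\begin{equation}\label{three}
\eta(Z\cdot X,Y)=\Res\frac{ZXY}{\lm_y}\,dy .
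\end{equation}
So each $Z\cdot$ is symmetric for $\eta$, and the product is commutative on $H$.
The next identity is the key step.

\begin{lem}\label{key}
For constant vector fields $Z\in T\cM$ and $X\in H$,
\[
\p_Z\p_X\lm=\p_yK(Z,X).
\]
\end{lem}

\begin{proof}
Differentiating \eqref{thermo} at fixed $w$ gives
\[
\p_Z\p_Xy_\lm=-\frac1{\lm'}\Big(\kappa\,\p_Z\p_X\lm-\p_z\frac{ZX}{\lm_y}\Big).
\]
The left side lies in $e^{-w}\cH$, because $\p_Z\p_Xt$ vanishes on $(0,1)$.
Hence the bracket lies in $\cH$, and the same holds on the left half-plane.
Since $ZX/\lm_y-K\in\cG_-$, we get $\kappa\,\p_Z\p_X\lm-K'\in\cG_-$.
By \eqref{lam} and \eqref{prod} the principal parts of the two terms cancel, so
the difference also lies in $\cG_+$. It is therefore zero.
\end{proof}

Introduce a parameter $\hbar$ and the operators
\[
\cD=\hbar\,\p_y+\lm_y,\qquad \cD_Z=\hbar\,\p_Z+\p_Z\lm .
\]
For constant fields they all commute. Lemma~\ref{key} and \eqref{prod} say that
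every section $X$ of $H$ satisfies
\begin{equation}\label{GM}
\cD_ZX=Z\cdot X+\hbar\,\nabla_ZX+\cD K(Z,X).
\end{equation}

\begin{prop}\label{wdvv}
For constant vector fields $Z,Z'\in T\cM$ and $X\in H$,
\[
Z\cdot(Z'\cdot X)=Z'\cdot(Z\cdot X),\qquad
\nabla_Z(Z'\cdot X)=\nabla_{Z'}(Z\cdot X).
\]
\end{prop}

\begin{proof}
Applying \eqref{GM} twice, we find
\[
\cD_Z\cD_{Z'}X=Z\cdot(Z'\cdot X)+\hbar\nabla_Z(Z'\cdot X)
+\cD\big(K(Z,Z'\cdot X)+\cD_ZK(Z',X)\big).
\]
Antisymmetrization in $Z,Z'$ gives $A_0+\hbar A_1+\cD(B_0+\hbar B_1)=0$. Here
$A_0,A_1\in H$ are the two differences in question, and $B_0,B_1$ are tame.
The coefficient of $\hbar^0$ and Lemma~\ref{tangent}(b) give $A_0=B_0=0$. The
coefficient of $\hbar^1$ then gives $A_1=0$ in the same way.
\end{proof}

\subsection{The potential and the Euler vector field}

\begin{prop}\label{potential}
There is an entire function $F$ which, together with \eqref{eta} and
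\eqref{euler}, makes $\cM$ a Hilbert Frobenius manifold of charge $1$ with the
product \eqref{prod}. Moreover $\p_e\lm=1$ and $\p_E\lm=\lm$.
\end{prop}

\begin{proof}
View \eqref{three} as a one-form in $Z$ with values in the symmetric forms
on $H$. It is closed by Proposition~\ref{wdvv}, so it equals $dS$ for an entire
function $S$. The derivative of $S$ along $H$ is totally symmetric. Hence, with
$\mathbf t=(t,\sg)$, the function
\[
F(c,q,\mathbf t)=\int_0^1(1-a)\,S_{(c,q,a\mathbf t)}(\mathbf t,\mathbf t)\,da
\]
has Hessian $S$ along the leaves. So $F$ defines the product \eqref{prod}, and
(F2) holds.

Adding a constant $a$ to $\lm$ and $\lm_0$ replaces $h=y_\lm-y_{\lm_0}$ by
$h(w+\log(1-ae^{-w}))$, which is congruent to $h$ modulo $e^{-w}\cH$. Thus
$t|_{(0,1)}$ does not change, and $\p_e\lm=1$. Then $K(e,X)=(X/\lm_y)_+=0$,
which is (F1).

Multiplying $\lm$ and $\lm_0$ by $e^a$ replaces $h(w)$ by $h(w-a)$, and so
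$t(s)$ by $e^{as}t(s)$. This flow is generated by the field $E$ of
\eqref{euler}. The metric has weight $1$ and the tensor \eqref{three} has
weight $2$. Hence $Lie_ES-2S$ is constant, and (F3) follows.
\end{proof}

\subsection{Canonical coordinates}

In types $A_\infty$ and $D_\infty$, the function $\ell=\lm-\sg^2/z^2$ is entire
in $x_1=z^2$. Define respectively
\begin{equation}\label{f}
f=\ell-x_2^2,\qquad f=\ell-x_1x_2^2+2\sg x_2 .
\end{equation}
At $v=0$, $\sg=0$, $c=\frac12$, $e^q=-\frac14$ we have
$\ell=\sin^2\sqrt{-x_1/4}$. So \eqref{f} unfolds \eqref{saito}, after a rescaling
of the variables. In type $D_\infty$ the substitution $x_2=\sg/z^2+\xi/z$ gives
\begin{equation}\label{stab}
f=\lm(z)-\xi^2,\qquad dx_1\wedge dx_2=2\,dz\wedge d\xi .
\end{equation}
For $\sg\ne0$ it is valid near every critical point of $f$.

In these two types, the \emph{critical points} $p_n$ are those of $f$. They
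correspond to the pairs $\pm\zeta\ne0$ of zeros of $\lm'$, with two additional
points $(0,\pm\sqrt{\ell''(0)/2})$ in type $D_\infty$ when $\sg=0$.
In type $\AAA$ the critical points are the zeros of $\lm'$, and in type
$B_\infty$ they are these zeros up to sign.

Let $u_n$ be the critical values, and let $Z(p_n)=\p_Zu_n$ be the value of
$\p_Z\lm$ or $\p_Zf$ at $p_n$. Let $\psi_n$ be the value of $|\kappa|$ there;
it is $1$ unless the type is $A_\infty$. Denote by $\cM^\circ$ the set where all
zeros of $\lm'$ are simple, $\sg=0$ being allowed. In types $A_\infty$ and
$D_\infty$ this means that $f$ is a Morse function.

\begin{prop}\label{semi}
The set $\cM^\circ$ is open and dense. On it, $X\mapsto(\psi_nX(p_n))$ is an
isomorphism $H\to\ell^2$, and
\begin{equation}\label{mult}
(Z\cdot X)(p_n)=Z(p_n)X(p_n).
\end{equation}
Near any $\lm^*\in\cM^\circ$, the sequence $(\psi_n(u_n-u_n^*))\in\ell^2$ is a
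holomorphic chart on the leaf.
\end{prop}

\begin{proof}
We have $\lm'=2e^q\sinh z+o(e^{|\re z|})$. By Rouch\'e's theorem, the zeros of
$\lm'$ outside a compact set are simple and close to the points $\pi in$, and
$|\lm''|$ is bounded below at them. This is locally uniform in $\lm$. So locally
only finitely many critical points can degenerate, and $\cM^\circ$ is open.
Its complement lies in the proper analytic subset where $\lm'$ ($z^3\lm'$ in
type $D_\infty$) has a multiple zero. Hence $\cM^\circ$ is dense.

Formula \eqref{mult} follows from \eqref{prod}. The map to $\ell^2$ is bounded by
Lemma~\ref{spaces}(c). If it kills $X$, then $\kappa X/\lm'$ is tame, so $X=0$ by
Lemma~\ref{tangent}(b). Conversely, let square-summable values $a_\zeta$ with
the parity of $\kappa X$ be given at the zeros $\zeta$ of $\lm'$. By
Lemmas~\ref{spaces}(c) and \ref{tangent}(a),
\[
\kappa X=\lm'(z)\sum_\zeta\frac{a_\zeta}{\lm''(\zeta)(z-\zeta)}
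\]
defines an element of $H$ with these values.

There remains type $D_\infty$ with $\sg=0$. The values at the two additional
points are $X_0(0)\pm2\sqrt{\ell''(0)/2}\;\p_X\sg$. They are equivalent to the
pair $(X_0(0),\p_X\sg)$, so this case reduces to type $B_\infty$.

Finally, integrate $\p_Xu_n=X(p_n)$ along a segment. Lemma~\ref{spaces}(c) shows
that $(\psi_n(u_n-u_n^*))$ is locally bounded in $\ell^2$, hence holomorphic.
The inverse function theorem applies.
\end{proof}

\subsection{The primitive form}

The formal Brieskorn lattice consists of the forms $G\,dy$, with $G$ a power
series in $\hbar$ defined near the critical points, modulo the image of $\cD$.
We write $\equiv$ for equality in it. The Gauss--Manin connection is given by
$\hbar^{-1}\cD_Z$ and $\p_\hbar-\hbar^{-2}\lm$. Up to sign, the higher residue
pairings of the sections $\cD_X(1)\,dy=X\,dy$ are
\[
\mathcal K^{(k)}(X,Y)=\Res\frac X{\lm_y}\Big(\frac1{\lm'}\p_z\Big)^k
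\Big(\frac Y{\lm_y}\Big)\,d\lm .
\]
These are the sums of the usual local pairings over all critical points, as
one sees by closing the contour along the segments
$\im z=\pm\pi(n+\frac12)$. The sums converge locally uniformly by
Lemma~\ref{spaces}(c). The following are the defining conditions of a primitive
form \cite{Sa1}, with the square-summable Jacobian ring in place of a
finite-dimensional one.

\begin{prop}\label{prim}
On $\cM^\circ$ the map $X\mapsto X\,dy$ identifies $H$ with the weighted
$\ell^2$-sum of the local Jacobian rings. For constant $X,Y\in H$ and any $Z$,
\begin{gather*}
\mathcal K^{(0)}(X,Y)=\eta(X,Y),\qquad\mathcal K^{(k)}(X,Y)=0\quad(k\ge1),\\
\cD_ZX\equiv Z\cdot X,\qquad
\lm X\equiv E\cdot X-\hbar\big(\tfrac12+\mu\big)X .
\end{gather*}
Consequently $dx_1\wedge dx_2$ is a primitive form for the unfoldings \eqref{f}.
\end{prop}

\begin{proof}
The first statement is Proposition~\ref{semi}. For $k\ge1$, by \eqref{thermo},
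the integrand of $\mathcal K^{(k)}$ has the form $h_1h_2\,dw$ with $h_j\in\cH$.
Its integral vanishes by \eqref{conv} with $a=0$. In type $D_\infty$ it is
$O(z^{2k-1})\,dz$ at the origin, so there is no residue.

The first congruence is \eqref{GM}. The second is its case $Z=E$, because
$\p_E\p_X\lm=X-\nabla_XE=(\frac12+\mu)X$.

Adding the square of a new variable identifies the local Brieskorn lattices
and their pairings, and shifts the exponents by $\frac12$. With \eqref{stab}
this gives the last claim for $\sg\ne0$, and the case $\sg=0$ follows by
continuity.
\end{proof}

By \eqref{euler}, $\mu$ multiplies $t(s)$ by $\frac12-s$ and kills $\p_\sg$. Its
spectrum is $[-\frac12,\frac12]$. It is absolutely continuous, apart from the
eigenvalue $0$ in type $D_\infty$. This is the spectrum that Saito \cite{Sa3}
obtained from the vanishing cycles. The next result explains the agreement.

\begin{prop}\label{gram}
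At $\lm=2\cosh z$, in a basis of rescaled idempotents, $2+2\sin\pi\mu$ is the
Gram matrix of $W$.
\end{prop}

\begin{proof}
Let a dot denote $\p_X$. At this point \eqref{thermo} gives
$\dot t(s)=\dot v(1-s)$ on $(0,1)$. Hence $\mu$ multiplies $\dot v(s)$ by
$|s|-\frac12$, and $A=-2\sin\pi\mu$ multiplies it by $2\cos\pi s$.

The zeros of $\lm'$ are $\pi in$, and there $\kappa X$ takes the values
$a_n=\int_{-1}^1\dot v\,e^{\pi ins}ds$. So $A$ sends $a_n$ to $a_{n-1}+a_{n+1}$.
This settles type $\AAA$, and also type $A_\infty$, where $a_0=0$. In the other
types $a_{-n}=a_n$. For $B_\infty$ use the coordinates $a_0/\sqrt2,a_1,a_2,\dots$,
and for $D_\infty$ use $\frac12(a_0\pm2\dot\sg),a_1,a_2,\dots$. In each case they
are proportional to the $X(p_n)$, and $A$ becomes the adjacency matrix of the
Coxeter graph, with weight $\sqrt2$ on the edge labelled $4$.
\end{proof}

\subsection{The orbit space and the intersection form}

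For $\mathbf y\in V$ put
\[
\lm_{\mathbf y}=2\cosh z\prod_n\frac{y-y_n}{y-y_n^0}\quad(\AAA,A_\infty),\qquad
\lm_{\mathbf y}=2\cosh z\prod_n\frac{z^2-y_n^2}{z^2-(y_n^0)^2}\quad(B_\infty,D_\infty).
\]
In type $D_\infty$ put also $\sg=\sqrt{-2}\,y_0\prod_{n\ge1}(y_n/y_n^0)$.
The products converge absolutely by the Cauchy--Schwarz inequality.

\begin{prop}\label{chevalley}
These formulas define a holomorphic map of $V$ onto $\cM_{0,0}$ whose fibres
are the $W$-orbits. Every $W$-invariant holomorphic function on the preimage of
an open set is the pull-back of a holomorphic function.
\end{prop}

\begin{proof}
In the two types $A$, write the product as $\Pi=\prod(1-b_n)$, where
$b_n=\xi_n/(y-y_n^0)$ and $\xi_n=y_n-y_n^0$. Then $\kappa b_n$ is
$\xi_n/(z-z_n^0)$, plus $\xi_n/(z+z_n^0)$ in type $A_\infty$. Hence
$\kappa(\Pi-1)$ is bounded outside small discs around the zeros of $\cosh z$.
By the maximum principle, $\kappa(\lm_{\mathbf y}-2\cosh z)$ is tame.

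For $|\re z|$ large, $\log\Pi=-\sum b_n+O(\sum|b_n|^2)$. After multiplication by
$\kappa$, the first term lies in $\cG_-$ by Lemma~\ref{spaces}(c). The second
has bounded $L^2$ norm on vertical lines by Minkowski's inequality. Thus
$\kappa(\Pi-1)\in\cG_-$, and $\kappa(\lm_{\mathbf y}-2\cosh z)\in PW$. The bounds
are locally uniform in $\mathbf y$, so the map is holomorphic.

Type $B_\infty$ is a special case of $\AAA$. Type $D_\infty$ has the extra factor
$1-y_0^2/z^2$, which produces the principal part $\sg^2/z^2$.

Conversely, let $\lm\in\cM_{0,0}$. Then $\lm/(2\cosh z)\to1$ as $z\to\infty$
outside the discs. By Rouch\'e's theorem, the zeros of $\lm$ (of $z^2\lm$ in type
$D_\infty$) can be listed as $z_n$, or as $\pm z_n$, so that for large $|n|$
\[
|z_n-z_n^0|\le C\sup_{|z-z_n^0|\le1}|\lm-2\cosh z| .
\]
Lemma~\ref{spaces}(c) shows that $\mathbf y=(y(z_n))\in V$. The ratio
$\lm/\lm_{\mathbf y}$ is entire and tends to $1$, so it equals $1$. In type
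$D_\infty$ the sign of $\sg$ is adjusted by that of $y_0$. So the map is onto.

Two points of $V$ with the same zeros agree for all large $|n|$. Hence they
differ by a finitary permutation, with signs in types $B_\infty,D_\infty$.
In type $D_\infty$, equality of the $\sg$'s means that the number of sign changes
is even, or that some $y_n$ vanishes, in which case it can be made even. So the
fibres are the orbits.

Near a given $\lm$, choose $N$ so that the zeros with $|n|>N$ stay in their
discs. They form a holomorphic function of $\lm$ with values in
$(y^0_n)+\ell^2$. Let $W_N$ be the finite Coxeter group acting on the remaining
coordinates. Its basic invariants are holomorphic in $\lm$: the power sums are
contour integrals, and in type $D_\infty$ the product $y_0\cdots y_N$ is
obtained from $\sg$. This gives a local holomorphic section of
$V/W_N\to\cM_{0,0}$. The last claim now follows from Chevalley's theorem
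for $W_N$.
\end{proof}

\begin{prop}\label{inter}
At points of $\cM_{0,0}$ where $\lm$ has simple zeros,
\[
-\sum_n\p_{E\cdot X}\,y_n\ \p_Yy_n=\eta(X,Y),\qquad X,Y\in H.
\]
\end{prop}

\begin{proof}
Let $K=K(E,X)$, so that $E\cdot X=\lm X-\lm_yK$. Differentiating
$\lm(y_n)=0$, we get $\p_{E\cdot X}y_n=K(y_n)$ and
$\p_Yy_n=-\res_{y_n}(Y/\lm)\,dy$. Closing the contour along the segments
$\im z=\pm\pi n$, we see that the left side is
\[
\Res\frac{KY}\lm\,dy=\Res\frac{XY}{\lm_y}\,dy
-\Res\frac{E\cdot X}{\lm_y}\,\frac Y{\lm_y}\,\frac{d\lm}\lm .
\]
The last form has zero integral by \eqref{conv} with $a=0$, and in type
$D_\infty$ it is regular at the origin.
\end{proof}

\subsection{Proof of Main Theorem}

Part (i) follows from Propositions~\ref{flat} and \ref{potential}, and part (ii)
is Proposition~\ref{semi}. Part (iii) follows from Propositions~\ref{chevalley}
and \ref{inter}, and part (iv) from Propositions~\ref{prim} and \ref{gram}.
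\qed

\section{Relation to integrable hierarchies}

We now let the point of $\cM$ depend on a variable $x$. The functions $c(x)$
and $q(x)$ are prescribed. The unknowns are $\sg(x)$ and the function $v(x,s)$
of two continuous variables.

\subsection{The principal flows}

For $\rho\in C_c^\infty(\mathbb R)$ put
\[
\Phi(\lm)=\int\rho(\alpha)\lm^\alpha\,d\alpha
\]
on the right half-plane. On the left half-plane use the branch
$\log\lm=-z+q+o(1)$ and a density $\tilde\rho$. It is arbitrary in type $\AAA$,
equal to $\rho$ in type $A_\infty$, and equal to $-\rho$ in types
$B_\infty,D_\infty$. Then $\Phi\in\cG$, and $\Phi$ decreases rapidly on vertical
lines. The derivative $\dot\Phi=d\Phi/d\lm$ is a function of the same kind. Set
\[
\res G=\frac m2\oint G\,dy,\qquad\theta_\Phi=\res\Phi(\lm),\qquad
\{a,b\}=a_yb_x-a_xb_y .
\]
By \eqref{tdef}, the right line contributes
$\int_0^\infty\alpha\rho(\alpha)t(\alpha)\,d\alpha$ to $\oint\Phi\,dy$, up to a
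function of $(c,q)$. So densities supported in $(0,1)$ give the flat
coordinates $t$.

\begin{prop}\label{principal}
For constant $Z\in T\cM$ and $X\in H$, the functions $\theta_\Phi$ satisfy
Dubrovin's recursion $\p_Z\p_X\theta_\Phi=\p_{Z\cdot X}\theta_{\dot\Phi}$. The
Hamiltonian flow $\p_T\mathbf t=\p_x\grad_\eta\theta_\Phi$ has the Lax form
$\p_T\lm=\{\dot\Phi_+,\lm\}$.
\end{prop}

\begin{proof}
Lemma~\ref{key} and an integration by parts give
\[
\p_Z\p_X\theta_\Phi=\res(\ddot\Phi\,ZX+\dot\Phi\,\p_yK)
=\res\big(\ddot\Phi\,(ZX-\lm_yK)\big)=\p_{Z\cdot X}\theta_{\dot\Phi}.
\]
Hence the flow is $\p_T\lm=\lm_x\cdot\grad\theta_P$ with $P=\dot\Phi$. The
function
\[
Y=\p_yP_+-\lm_y\dot P_+=\lm_y\dot P_--\p_yP_-
\]
lies in $H$ by Lemma~\ref{tangent}(a). We have $\Res\dot P_+X\,dy=0$, and
$\oint(X/\lm_y)\,dP_-=0$ by \eqref{conv}. Therefore
$\eta(Y,X)=\res(\dot PX)$, that is, $Y=\grad\theta_P$. Likewise
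$\{P_+,\lm\}=-\{P_-,\lm\}$ lies in $H$. It differs from $\lm_x\cdot Y$ by $\lm_y$
times a tame function, so the two are equal by Lemma~\ref{tangent}(b).
\end{proof}

\subsection{Dispersive deformation}

We work with formal series in $\ep$ and the Moyal product
\[
a\star b=a\exp\Big[\frac\ep2\big(\overleftarrow{\p_y}\overrightarrow{\p_x}
-\overleftarrow{\p_x}\overrightarrow{\p_y}\big)\Big]b .
\]
Brackets denote $\star$-commutators. Put $L=\lm$, except in type $D_\infty$,
where, following \cite{DS}, we put
\[
L=z^{-1}\star\cL,\qquad\cL=z\ell+\sg\star z^{-1}\star\sg .
\]
In type $A_\infty$, $L$ is an entire function of $y=\ep\p_x$, that is, a
differential operator of infinite order. In type $\AAA$ with $q=0$ it is the
operator
\[
(L\phi)(x)=\phi(x+\ep)+c\,\phi(x)+\phi(x-\ep)
+\int_{-1}^1v\big(x+\tfrac{\ep s}2,s\big)\,\phi(x+\ep s)\,ds .
\]

For positive integers $\alpha$ the $\star$-powers have the form
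$L^\alpha=\lm^\alpha(1+\sum_{k\ge1}\ep^kw_k(\alpha))$. Each $w_k$ is a polynomial
in $\alpha$ and in the ratios to $\lm$ of derivatives of the coefficients of $L$.
These ratios are bounded on $|\re z|>R$. We use the same formula to define
$L^\alpha$ for all $\alpha$. Identities between integer powers persist, since
they are polynomial in the exponents. In particular the powers commute, and
$\delta L=[B,L]$ implies $\delta L^\alpha=[B,L^\alpha]$. Put
$\Phi(L)=\int\rho(\alpha)L^\alpha d\alpha\in\cG[[\ep]]$, with $\tilde\rho$ on the
left half-plane.

\begin{thm}\label{hier}
The Lax equations
\begin{equation}\label{lax}
\ep\,\p_\Phi L=[\Phi(L)_+,L]
\end{equation}
define commuting flows for $(v,\sg)$. At $\ep=0$ they become
$\p_\Phi\lm=\{\Phi_+,\lm\}$. The densities $h_\Phi=\res\Phi(L)$ are conserved
and tau-symmetric: $\p_\Phi h_\Psi=\p_\Psi h_\Phi$.
\end{thm}

\begin{proof}
Let $P=\Phi(L)$ and $B=P_+$. Since $[B,L]=-[P_-,L]$, and each term of a
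commutator contains $\p_y=\kappa^{-1}\p_z$, the coefficients of $\kappa[B,L]$
lie in $\cosh z\,\cG_-$. Outside type $D_\infty$ they are also entire and tame,
so they lie in $PW$. In type $A_\infty$ everything is a function of $y$, so the
parity is correct.

In types $B_\infty,D_\infty$ the map $a^*(z)=a(-z)$ reverses $\star$-products.
In type $B_\infty$ we have $L^*=L$ and $B^*=-B$, so $[B,L]$ is even.

In type $D_\infty$ we have $\cL^*=-\cL$, hence $L^*=z\star L\star z^{-1}$ and
\[
0=z\star P+P^*\star z=z(P+P^*)+\tfrac\ep2(P-P^*)_x .
\]
By \eqref{cauchy}, $(zG)_+=zG_++\oint G\,dz$ for rapidly decreasing $G$, and the
integral vanishes if $G$ is even. So $B$ satisfies the same identity as $P$,
and \eqref{lax} reads
\[
\ep\,\p_\Phi\cL=-B^*\star\cL-\cL\star B .
\]
The right side is odd. Dividing order by order, write
$B^*\star\sg=b+C\star z$ with $b=b(x)=O(\ep)$ and $C$ entire. The principal part
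of the right side is then $-b\star z^{-1}\star\sg-\sg\star z^{-1}\star b$. We
set $\ep\,\p_\Phi\sg=-b$. The remainder is $\ep z\,\p_\Phi\ell$, where
$\p_\Phi\ell$ is even, entire, tame and in $\cosh z\,\cG_-$. Hence
$\p_\Phi\ell\in PW[[\ep]]$, and the flows are well defined in all types.

Let $Q=\Psi(L)$. Then $\ep\,\p_\Phi Q=[P_+,Q]$, and $[P,Q]=0$ gives
\[
\ep(\p_\Phi Q-\p_\Psi P)=[P_+,Q_+]-[P_-,Q_-].
\]
The projection of this identity to $\cG_+$ is the zero curvature equation, so
the flows commute. The coefficients of $\kappa[P_\pm,Q_\pm]$ are sums of products
of two elements of $\cG_\pm$, and $\oint$ kills such products. This is the
tau-symmetry. Finally, integration by parts in $y$ shows that $\res[P_+,Q]$ is a
total $x$-derivative.
\end{proof}

\subsection{The limit of the finite-dimensional theories}

Consider the solution of \eqref{lax} with initial value $L=2\cosh z+x$. Its
\emph{correlators} are
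\begin{equation}\label{corr}
\langle\Phi_1,\dots,\Phi_n\rangle=
\p_{\Phi_2}\cdots\p_{\Phi_n}h_{\Phi_1}\big|_{L=2\cosh z+x}.
\end{equation}
They are symmetric by Theorem~\ref{hier}, and their expansion in $\ep$ is the
genus expansion. We take the densities to be supported in $(0,\infty)$ and
the type to be $A_\infty$ or $\AAA$.

For an integer $r\ge2$, make the following replacements in the definitions:
\begin{itemize}
\item $\int\rho(\alpha)L^\alpha d\alpha$ becomes
$\Phi^{(r)}(L)=\frac1r\sum_k\rho(k/r)L^{k/r}$;
\item the lines in $\oint$ are cut down to $|\im z|\le\pi r$;
\item the kernel in \eqref{cauchy} becomes $\frac1{2r}\coth\frac{\zeta-z}{2r}$;
\item in type $A_\infty$, $y$ becomes $y_r=r^2(\cosh(z/r)-1)$.
\end{itemize}
Denote the resulting correlators by $\langle\Phi_1,\dots,\Phi_n\rangle_r$.

In type $A_\infty$ the new projection is the polynomial part in $y_r$, and
$L=2T_r(1+y_r/r^2)+x$, with $T_r$ the Chebyshev polynomial. So \eqref{lax}
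becomes a combination of flows of the $r$-th Gelfand--Dickey hierarchy.
By \cite{FSZ}, Witten's $r$-spin intersection numbers are generated by the
solution of that hierarchy with initial value $\p^r+x$, up to normalization.
The first $r-1$ flows move this operator through all operators
$\p^r+\sum_{j\le r-2}a_j\p^j+x$ with constant $a_j$. After an affine change of
$y_r$, our $L$ is one of them. Thus the $\langle\cdots\rangle_r$ are rescaled
$r$-spin correlators, with one insertion of the unity, at the Chebyshev point of
the $A_{r-1}$ Frobenius manifold.

In type $\AAA$ we get $L=\Lambda^r+x+\Lambda^{-r}$ with $\Lambda=e^{z/r}$. The
flows are those of the bigraded Toda hierarchy \cite{Ca}, in the gauge where the
projection keeps half of the coefficient of $\Lambda^0$. Its Frobenius manifold
is the orbit space of $\widetilde W^{(r)}(A_{2r-1})$ \cite{DZ2}.

\begin{thm}\label{limit}
In types $A_\infty$ and $\AAA$, at every order in $\ep$,
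\[
\langle\Phi_1,\dots,\Phi_n\rangle=\lim_{r\to\infty}
\langle\Phi_1,\dots,\Phi_n\rangle_r .
\]
\end{thm}

\begin{proof}
By the Leibniz rule, \eqref{corr} is the $\res$ of a finite sum of expressions
built from the $\Phi_j(L)$ by the operation $(A,B)\mapsto\ep^{-1}[A_+,B]$. The
same sum computes $\langle\cdots\rangle_r$.

Consider sequences $G_r(x,z)$ of $2\pi ir$-periodic functions, holomorphic for
$x$ in a disc and $|\re z|>R$, that converge locally uniformly. Call such a
sequence \emph{rapid} if for every $k$ the functions $z^kG_r$ are bounded on each
set $R<R_1\le|\re z|\le R_2$, $|\im z|\le\pi r$, uniformly in $r$ and locally
uniformly in $x$. Call it \emph{bounded} if this holds for $k=0$.

Both classes are stable under $\p_x$ and $\p_z$, by Cauchy's estimate, and under
multiplication by bounded sequences. In type $A_\infty$ the derivative
$\kappa_r=r\sinh(z/r)$ of $y_r$ tends to $z$, and
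$|\re z|\le|\kappa_r|\le C|z|$ on these sets. So both classes are stable under
$\p_{y_r}$.

Next,
\[
\Big|\frac1{2r}\coth\frac u{2r}\Big|\le\frac1{|\re u|}+\frac1{2r},\qquad
\frac1{2r}\coth\frac u{2r}\to\frac1u .
\]
By dominated convergence, the projections of a rapid sequence form a bounded
sequence, which tends to the projection of the limit. Hence the operation
$\ep^{-1}[A_+,B]$ preserves rapid sequences and commutes with the limit.
The functional $\res$ also commutes with the limit on rapid sequences.

It remains to show that the coefficients of $\Phi^{(r)}(L)$ are rapid and tend
to those of $\Phi(L)$. Let $w=\log\lm=\pm z+O(1)$ and
$\phi(w)=\int\rho(\alpha)e^{\alpha w}d\alpha$, with $\tilde\rho$ on the left.
Each coefficient is a finite combination, with bounded sequences as factors, of
the sums
\[
\frac1r\sum_k\rho\Big(\frac kr\Big)\Big(\frac kr\Big)^je^{kw/r}
=\sum_{l\in\mathbb Z}\phi^{(j)}(w+2\pi irl).
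\]
The equality is Poisson's summation formula. Since $\phi^{(j)}$ decreases
rapidly in vertical strips, the right side is rapid and tends to
$\phi^{(j)}(w)$.
\end{proof}

\section{Conclusions and remarks}

For the four locally finite Coxeter groups of infinite rank, one Frobenius
manifold is at once an orbit space, the base of an unfolding with a primitive
form, and the target of an integrable hierarchy. The discrete set of exponents
is replaced by an interval, and the polynomial potential by an entire one.

The limit in Theorem~\ref{limit} differs from the stabilization of potentials
studied in \cite{BDN,Ma}, where the indices $k$ stay fixed as the rank grows.
Here $k/r$ stays fixed, so the duality $k\leftrightarrow r-k$, and with it the
metric, survives. The Chebyshev point of $r$-spin theory was used in \cite{PPZ}
to obtain tautological relations. The function $\cos\sqrt y$ also appears in the
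spectral curve of the complex Liouville string \cite{CEMR}. We expect that theory
to be governed by the hierarchy of type $A_\infty$, but we have not proved this.

Some questions about the hierarchies remain. The deformation \eqref{lax} is
formal in $\ep$, and we have not constructed its bi-hamiltonian structure. In
type $D_\infty$ we have not treated the additional flows generated by the flat
coordinate $\sg$, and Theorem~\ref{limit} is proved only in the two types $A$.

\begin{thebibliography}{99}

\bibitem{BDN} A.~Basalaev, P.~Dunin-Barkowski, S.~Natanzon, Integrable
hierarchies associated to infinite families of Frobenius manifolds,
arXiv:2007.11974.

\bibitem{Ca} G.~Carlet, The extended bigraded Toda hierarchy, J. Phys. A 39
(2006), 9411--9435.

\bibitem{CDM} G.~Carlet, B.~Dubrovin, L.~P.~Mertens, Infinite-dimensional
Frobenius manifolds for $2+1$ integrable systems, Math. Ann. 349 (2011), 75--115.

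\bibitem{CEMR} S.~Collier, L.~Eberhardt, B.~M\"uhlmann, V.~A.~Rodriguez, The
complex Liouville string: the matrix integral, arXiv:2410.07345.

\bibitem{DS} V.~Drinfeld, V.~Sokolov, Lie algebras and equations of
Korteweg--de Vries type, J. Soviet Math. 30 (1985), 1975--2036.

\bibitem{Du} B.~Dubrovin, Geometry of 2D topological field theories, Lecture
Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{DZ2} B.~Dubrovin, Y.~Zhang, Extended affine Weyl groups and Frobenius
manifolds, Compositio Math. 111 (1998), 167--219.

\bibitem{DZ} B.~Dubrovin, Y.~Zhang, Normal forms of hierarchies of integrable
PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.

\bibitem{FSZ} C.~Faber, S.~Shadrin, D.~Zvonkine, Tautological relations and the
$r$-spin Witten conjecture, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 621--658.

\bibitem{HM} R.~Hryniv, Ya.~Mykytyuk, On zeros of some entire functions, Trans.
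Amer. Math. Soc. 361 (2009), 2207--2223.

\bibitem{Le} B.~Ya.~Levin, Lectures on Entire Functions, Amer. Math. Soc., 1996.

\bibitem{Ma} S.~Ma, The stability limit of prepotentials for Hurwitz--Frobenius
manifolds: an infinite-dimensional approach, arXiv:2601.18152.

\bibitem{MWZ} S.~Ma, C.-Z.~Wu, D.~Zuo, Infinite-dimensional Frobenius manifolds
underlying the universal Whitham hierarchy, arXiv:2005.05204.

\bibitem{PPZ} R.~Pandharipande, A.~Pixton, D.~Zvonkine, Tautological relations
via $r$-spin structures, J. Algebraic Geom. 28 (2019), 439--496.

\bibitem{Ra} A.~Raimondo, Frobenius manifold for the dispersionless
Kadomtsev--Petviashvili equation, arXiv:1008.2128.

\bibitem{Ro} P.~Rossi, The double ramification hierarchy of the relative
projective line and the 2D-Toda hierarchy, arXiv:2612.37202.

\bibitem{Sa1} K.~Saito, Period mapping associated to a primitive form, Publ.
RIMS 19 (1983), 1231--1264.

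\bibitem{Sa2} K.~Saito, On a linear structure of the quotient variety by a finite
reflexion group, Publ. RIMS 29 (1993), 535--579.

\bibitem{Sa3} K.~Saito, Coxeter elements for vanishing cycles of types
$A_{\frac12\infty}$ and $D_{\frac12\infty}$, arXiv:1201.5718.

\bibitem{Sz} B.~Szablikowski, Classical $r$-matrix like approach to Frobenius
manifolds, WDVV equations and flat metrics, arXiv:1304.2075.

\bibitem{WX} C.-Z.~Wu, D.~Xu, A class of infinite-dimensional Frobenius manifolds
and their submanifolds, arXiv:1103.4048.

\bibitem{WZ} C.-Z.~Wu, D.~Zuo, Infinite-dimensional Frobenius manifolds
underlying the Toda lattice hierarchy, arXiv:1305.1030.

\end{thebibliography}

\end{document}
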